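\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wtO}{\widetilde{\mathcal{O}}}
\newcommand{\Def}{\mathsf{Def}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local Severi theorem]{A short proof of the local Severi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shevchishin's theorem that, in the versal deformation
of a reduced plane curve singularity, every component of the closure of the
locus of $\nu$-nodal curves contains curves with the maximal number of nodes.
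The earlier proofs estimate the dimension of an equisingular locus in an
auxiliary deformation space and then treat exceptional cases. We replace these
steps by one explicit deformation, which lowers the multiplicity without leaving
the component.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Severi asserted in \cite[Anhang F]{Sev} that the irreducible plane curves of
given degree with a given number of nodes form an irreducible family. The step
missing from his argument was that every component of the family has curves with
more nodes in its closure. It was supplied by Harris \cite{Ha}. This note
concerns the same degeneration question near a singular point.

Let $(C^*,0)\subset(\cc^2,0)$ be a singular reduced curve germ, $\delta$ its
delta invariant (virtual number of nodes), and $\{C_s\}$, $s\in\Def(C^*,0)$, its
semi-universal deformation. We write $\Def^\circ_\nu(C^*,0)$ for the set of those
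$s$ for which the singularities of $C_s$ are exactly $\nu$ nodes, and
$\Def_\nu(C^*,0)$ for the germ at $0$ of its closure. Classically, this germ has
pure codimension $\nu$ for $\nu\le\delta$ and is irreducible for $\nu=\delta$.
The \emph{local Severi problem} asks for its components when $\nu<\delta$. The
basic result is due to Shevchishin \cite{Sh}.

\begin{mainthm}
Let $0\le\nu<\delta$. Then each irreducible component of\/ $\Def_\nu(C^*,0)$
contains $\Def_\delta(C^*,0)$. In particular, it contains nodal curves with
$\delta$ nodes.
\end{mainthm}

We prove it in the sharper form also given in \cite{Sh}: each component of
$\Def_\nu(C^*,0)$ contains a component of $\Def_{\nu+1}(C^*,0)$. Thus all
components are reached by smoothing $\delta-\nu$ nodes of one $\delta$-nodal
curve, and there are at most $\binom{\delta}{\nu}$ of them.

The theorem is a key ingredient in work on the symplectic isotopy problem for
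nodal curves, both in \cite{Sh} and in the recent paper of Li, Li and Sun
\cite{L-L-S}. Section 2 of the latter contains a second proof, which streamlines
the original one and is the closest to ours. No result of these two papers is
used below.

\subsection{Scheme of the proof}
Let $V$ be a component of $\Def_\nu(C^*,0)$, let $d$ be the multiplicity of $C^*$,
and put $e=\delta-\nu$. By induction on the singularity, it is enough to find
curves in $V\cap\Def_{\nu+1}(C^*,0)$ whose singular points are all milder than
that of $C^*$. We regard a curve as a $d$-sheeted covering of the $z$-axis
together with a function $w$, and we move either the function or the covering.
\begin{itemize}
\item If $d>e+1$, we move the function. Take an arc in $V$ through $C^*$ and
normalize the surface swept out by its curves. Any function on the normalized
surface can be used to perturb $w$ without leaving $V$. The central fibre has
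delta invariant only $e$, so one of these functions lowers the multiplicity.
\item If $d\le e+1$, we move the covering and make $d$ branch points collide. This
forces the delta invariant to exceed $\nu$, and it costs only $d-1\le e$
conditions. So the resulting locus has at least the dimension of
$\Def_\delta(C^*,0)$, and therefore contains milder curves.
\end{itemize}

The collision of branch points is Shevchishin's idea \cite[\S1.3]{Sh}, parallel
to the tangency conditions of \cite{Ha}; it also underlies Diaz's bound for
complete families of curves \cite{Di}. We use it in the form of
\cite[\S2.5]{L-L-S}, except that we let the point of collision move. The passage
from milder curves back to $C^*$ is also as in \cite[\S2.5]{L-L-S}.

The new step is the first one, Lemma \ref{lem:function}. Both earlier proofs use
the collision when $d$ is large too, and must then show that it produces milder
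curves. For this they introduce a second deformation space, that of curves with a
projection, and estimate in it the dimension of the locus where the discriminant
has a single zero. Germs with two smooth branches need a separate argument. In
addition, \cite{Sh} describes the generic curve after each successive collision,
while \cite[\S2.6]{L-L-S} runs a further induction over the components of a
disconnected normalization. Lemma \ref{lem:function} makes all of this
unnecessary. Its tools are known: the delta invariant of the central fibre of a
normalized family was computed by Teissier \cite{Te}, and deformations of a
hypersurface through a finite birational map onto it are studied in \cite{J-S}.
We prove the little that we need of them.

\section{Nodal deformations of plane curve singularities}

\subsection{The semi-universal family}
For a point $p$ of a reduced curve $C$, not necessarily plane, $\delta(C,p)$
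denotes the codimension of $\OO_{C,p}$ in its normalization, and
$\delta(C)=\sum_p\delta(C,p)$. We choose a small representative $B$ of
$\Def(C^*,0)$, with $C_0=C^*$, and write $\Def^\circ_\nu$ and $\Def_\nu$ for the
corresponding subsets of $B$. Besides the foundations of local analytic geometry,
we use only the following classical facts. See \cite[\S II.1]{G-L-S} for (i) and
(ii), and \cite{Te}, \cite{D-H}, \cite[\S\S II.2.6--2.7]{G-L-S} for (iii).

\begin{prop}\label{prop:standard}
{\rm(i)} \emph{(Versality.)} Suppose that the restriction to $\cc\times\{0\}$ of
a deformation of $(C^*,0)$ over $(\cc^2,0)$ is induced by a map
$\gamma:(\cc,0)\to(B,0)$. Then the whole deformation is induced by a map
$\Gamma:(\cc^2,0)\to(B,0)$ extending $\gamma$.

{\rm(ii)} \emph{(Openness of versality.)} Let $s\in B$, and let $p_1,\dots,p_l$ be
the singular points of $C_s$. There is an isomorphism
\[
(B,s)\cong\Def(C_s,p_1)\times\dots\times\Def(C_s,p_l)\times(\cc^k,0)
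\]
such that near $p_j$ the family is induced by the $j$-th projection.

{\rm(iii)} One has $\Def_\nu=\{s\in B:\delta(C_s)\ge\nu\}$. This set is empty for
$\nu>\delta$, and is analytic of pure codimension $\nu$ for $0\le\nu\le\delta$.
The germ of $\Def_\delta$ at $0$ is irreducible.
\end{prop}

We note three immediate consequences.
\begin{itemize}
\item[(a)] By (ii), and since the semi-universal deformation of a node is
$xy=\lambda$, the set $\Def_\nu$ is smooth along $\Def^\circ_\nu$, and over
$\Def^\circ_\nu$ the family is locally trivial near each node.
\item[(b)] The set $\Def_\nu\setminus\Def^\circ_\nu$ is analytic and nowhere dense
in $\Def_\nu$. Indeed, it consists of $\Def_{\nu+1}$ and of those $s\in\Def_\nu$
for which $C_s$ has a singular point with vanishing Hessian determinant, and such
points form an analytic set which is finite over $B$.
\item[(c)] By (ii) and (iii), a curve close to $C_s$ has at most $\delta(C_s,p_j)$
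nodes near $p_j$.
\end{itemize}

\subsection{The discriminant of a projection}
Let $d$ be the multiplicity of $C^*$ and $b\le d$ the number of its branches.
Choose coordinates $(z,w)$ such that the line $z=0$ is not tangent to $C^*$. By
the Weierstrass preparation theorem we may take for $C_s$ the curve
\[
P(z,w;s)=w^d+a_1(z;s)w^{d-1}+\dots+a_d(z;s)=0
\]
in $\Delta\times\cc$, where $\Delta$ is a small disc and $a_i(0;0)=0$. After
shrinking $\Delta$ and then $B$, the discriminant of $P$ with respect to $w$ is a
unit times a monic polynomial $D(z;s)$ in $z$, all of whose roots lie in $\Delta$,
and $D(z;0)=z^n$.

For $a\in\Delta$ let $\delta_a(s)$ be the sum of the delta invariants of $C_s$ on
the line $z=a$, and let $b_a(s)\ge1$ be the number of points of the normalization
of $C_s$ over $a$. We recall the classical formula
\begin{equation}\label{eq:disc}
\ord_a D(\,\cdot\,;s)=2\delta_a(s)+d-b_a(s).
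\end{equation}
To see it, note that $\cc\{z-a\}[w]/(P)$ and its normalization
$\prod_i\cc\{\zeta_i\}$, where $\zeta_i^{d_i}=z-a$, are free $\cc\{z-a\}$-modules
of rank $d$. For any inclusion of such modules, the order of the determinant is
the dimension of the cokernel, here $\delta_a(s)$. The discriminants of the two
trace forms differ by the square of this determinant, and that of the
normalization has order $\sum_i(d_i-1)=d-b_a(s)$. This gives \eqref{eq:disc}. In
particular, $n=2\delta+d-b$.

\subsection{Proof of Main Theorem}
We prove the following statement.

\begin{thm}\label{thm:step}
Let $0\le\nu<\delta$, and let $V$ be an irreducible component of\/
$\Def_\nu(C^*,0)$. Then $Z=V\cap\Def_{\nu+1}$ has dimension $\dim V-1$ at $0$.
\end{thm}

Since $\Def_{\nu+1}$ has pure dimension $\dim V-1$, only the inequality
$\dim_0Z\ge\dim V-1$ needs proof, and it says that $V$ contains a component of
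$\Def_{\nu+1}(C^*,0)$. Applying this $\delta-\nu$ times and using the
irreducibility of $\Def_\delta(C^*,0)$, we obtain the Main Theorem.

We fix $\nu$ and $V$, and put $e=\delta-\nu\ge1$ and $V^\circ=V\cap\Def^\circ_\nu$.

An example shows what the first lemma does. Let $C^*$ be parameterized by
$(\zeta^3,\zeta^4)$, so that $d=\delta=3$, and let $\nu=2$. If we separate the two
nodes in a family of $2$-nodal curves tending to $C^*$, the limit becomes the
ordinary cusp with local ring $\cc\{\zeta^2,\zeta^3\}$. So the function $\zeta^2$
extends to the separated family, and we may use it to perturb $w$. This leads,
inside $V$, to the curve $(\zeta^3,\zeta^4+\eps\zeta^2)$, which has a cusp and two
nodes.

\begin{lem}\label{lem:function}
If $d>e+1$, there are points $s\in V\cap\Def_\delta$ arbitrarily close to $0$ such
that $C_s$ has a singular point of multiplicity less than $d$.
\end{lem}

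\begin{proof}
By (b), there is a holomorphic arc $\gamma:(\cc,0)\to(V,0)$ with
$\gamma(t)\in V^\circ$ for $t\ne0$. Let $X$ be the normalization of the surface
$S=\{P(z,w;\gamma(t))=0\}$, and let $X_t$ be its fibre over $t$. By (a), $X_t$ is
smooth for $t\ne0$. The map $\pi=(z,t)$ is finite of degree $d$ on $X$, and a
normal surface is Cohen--Macaulay. Hence $\pi_*\OO_X$ is free of rank $d$ near the
origin; fix a basis. Below we shrink $\Delta$ when necessary, and then take $t$
and $\eps$ sufficiently small.

\smallskip
\emph{Step 1. Perturbing $w$ does not lead out of $V$.} Let $g$ be any section of
$\pi_*\OO_X$ near the origin, and put $w_\eps=w+\eps g$. The characteristic
polynomial of multiplication by $w_\eps$ on $\pi_*\OO_X$ is monic of degree $d$,
with coefficients holomorphic in $(z,t,\eps)$. For $\eps=0$ it is
$P(z,w;\gamma(t))$. So it defines a deformation $C_{t,\eps}\subset\Delta\times\cc$
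of $C^*$ with $C_{t,0}=C_{\gamma(t)}$, and we have maps
\[
(z,w_\eps):X_t\longrightarrow C_{t,\eps}.
\]
On functions, such a map is a homomorphism of free $\OO_\Delta$-modules of rank
$d$. Its determinant $q(z;t,\eps)$ is that of $1,w_\eps,\dots,w_\eps^{d-1}$ in the
fixed basis. Since $S$ is smooth along $C^*\setminus\{0\}$, we have
$q(z;0,0)\ne0$ for $z\ne0$. Hence the number $N$ of zeros of
$q(\,\cdot\,;t,\eps)$, counted with multiplicity, is finite and independent of
$(t,\eps)$. The homomorphism is therefore injective with cokernel of length $N$.
As $\OO_{X_t}$ has no $\OO_\Delta$-torsion, it lies between the structure sheaves
of the reduced curve $C_{t,\eps}$ and of its normalization. Thus
$\delta(C_{t,\eps})=\delta(X_t)+N$. Taking $\eps=0$ and $t\ne0$, we find $N=\nu$.
Taking $t=\eps=0$, we then find $\delta(X_0)=e$. Consequently
\[
\delta(C_{t,\eps})=\nu\quad\text{for }t\ne0,
\qquad\delta(C_{0,\eps})=\delta .
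\]

By Proposition \ref{prop:standard}\,(i), the family $C_{t,\eps}$ is induced by a
map $\Gamma:(\cc^2,0)\to(B,0)$ extending $\gamma$. By Proposition
\ref{prop:standard}\,(iii), $\Gamma$ takes values in $\Def_\nu$, and hence, its
source being irreducible, in a single component. This component is $V$, because by
(a) no other one contains $\gamma(t)$ for $t\ne0$. Thus
$\Gamma(0,\eps)\in V\cap\Def_\delta$.

\smallskip
\emph{Step 2. The choice of $g$.} The curves $C^*$, $X_0$ and $C_{0,\eps}$ have the
same normalization. Let $\wtO=\prod_{i=1}^b\cc\{\zeta_i\}$ be its ring of germs of
functions over $z=0$. The multiplicity of $C_{0,\eps}$ at a point $(0,c)$ is
\[
\dim\wtO/(z,\,w_\eps-c)\ \le\ \dim\wtO/(z)=d,
\]
with equality only if $w_\eps-c\in z\wtO$. In particular, $w\in z\wtO$.

The germs of functions on $X_0$ form a subspace of $\wtO$ of codimension
$\delta(X_0)=e$, whereas $\cc+z\wtO$ has codimension $d-1>e$. So we can choose $g$
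with $g|_{X_0}\notin\cc+z\wtO$. For $\eps\ne0$ we then have
$w_\eps|_{X_0}\notin\cc+z\wtO$, and all points of $C_{0,\eps}$ on the line $z=0$
have multiplicity less than $d$. One of them is singular, because $X_0$ is a
partial normalization of $C_{0,\eps}$ and is itself singular over $z=0$, as $e>0$.
So $s=\Gamma(0,\eps)$ has the required properties.
\end{proof}

\begin{lem}\label{lem:covering}
If $d\le e+1$, then $\dim_0Z\ge\dim\Def_\delta$.
\end{lem}

\begin{proof}
For $s\in V^\circ$ put $Q(z;s)=\prod_{i=1}^\nu(z-z_i)$, where the $z_i$ are the
$z$-coordinates of the nodes of $C_s$. By \eqref{eq:disc},
\[
D=Q^2R
\]
with $R$ monic of degree $n-2\nu=2e+d-b$. This degree is at least $d$, because
$b\le d\le e+1\le2e$. The coefficients of $Q$ and $R$ are bounded holomorphic
functions on $V^\circ$. By (b) and the Riemann extension theorem they extend to
the normalization $\widehat V$ of $V$, where the identity $D=Q^2R$ persists. At
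the point $v_0\in\widehat V$ over $0$ it gives $R=z^{n-2\nu}$. Therefore
\[
Y=\{(v,a)\in\widehat V\times\Delta:\ \ord_aR(\,\cdot\,;v)\ge d\}
\]
contains $(v_0,0)$. Since $Y$ is defined by $d$ equations, its dimension at this
point is at least
\[
\dim V+1-d\ \ge\ \dim V-e\ =\ \dim\Def_\delta .
\]
The projection $Y\to V$ is finite, so it remains to see that its image lies in $Z$.

Let $(v,a)\in Y$ lie over $s\in V$. Approximating $v$ by points over $V^\circ$ and
using (c), we get
\[
\delta_c(s)\ge\ord_cQ(\,\cdot\,;v)\qquad\text{for all }c\in\Delta.
\]
For $c=a$ the inequality is strict, since by \eqref{eq:disc}
\[
2\delta_a(s)+d-1\ \ge\ \ord_aD(\,\cdot\,;s)\ \ge\ 2\ord_aQ(\,\cdot\,;v)+d.
\]
Summing over $c$ gives $\delta(C_s)>\deg Q=\nu$, that is, $s\in Z$.
\end{proof}

Every singular point of every $C_s$ has delta invariant at most $\delta$ and
multiplicity at most $d$.

\begin{defi}
A point $s\in B$ is \emph{mild} if no singular point of $C_s$ has both delta
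invariant $\delta$ and multiplicity $d$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thm:step}]
We use induction on $\delta+d$. If $\delta=1$, then $\nu=0$, $V=B$ and $Z=\Def_1$,
and there is nothing to prove. Let $\delta\ge2$.

We claim that $Z$ contains mild points arbitrarily close to $0$. If $d>e+1$, the
points given by Lemma \ref{lem:function} are mild, because a singular point with
delta invariant $\delta$ is the only singular point of its curve. If $d\le e+1$,
then by Lemma \ref{lem:covering} the germ of $Z$ either equals the irreducible
germ $\Def_\delta$ or is not contained in it. In the first case we take
$\delta$-nodal curves, and in the second case points of $Z\setminus\Def_\delta$.

Let $s\in Z$ be mild, and let $p_1,\dots,p_l$ be the singular points of $C_s$. By
Proposition \ref{prop:standard}\,(ii) and (iii), the irreducible components of the
germ $(\Def_\nu,s)$ are the products
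\[
V_1\times\dots\times V_l\times(\cc^k,0),
\]
where $V_j$ is a component of $\Def_{\nu_j}(C_s,p_j)$ and $\sum_j\nu_j=\nu$. The
germ $(V,s)$ has pure codimension $\nu$, so it contains one of these products.
Since $\delta(C_s)>\nu$, we have $\nu_j<\delta(C_s,p_j)$ for some $j$. As $s$ is
mild, the induction hypothesis applies to $(C_s,p_j)$ and shows that
$V_j\cap\Def_{\nu_j+1}(C_s,p_j)$ has codimension one in $V_j$. Replacing the factor
$V_j$ by this intersection, we obtain a subgerm of $(Z,s)$ of dimension
$\dim V-1$. Local dimension is upper semicontinuous and $s$ can be taken
arbitrarily close to $0$. Hence $\dim_0Z\ge\dim V-1$.
\end{proof}

\begin{rem}
Once the theorem is known for all germs, the last paragraph applies to every
$s\in Z$. So $V\cap\Def_{\nu+1}$ has pure codimension one in $V$ and is a union of
components of $\Def_{\nu+1}$. The results hold in any versal deformation of $C^*$,
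since such a deformation is the product of the semi-universal one with a smooth
factor.
\end{rem}

\end{document}
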